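\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Entanglement preservation in two coupled cavities for any photon number and for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two modes with hopping rate $g$ share at most $M$ photons, and one of them
is coupled to an atom with finite strength $\gamma$. We construct a sequence
of resonant pulses, independent of the state and of $g$, that keeps the
concurrence within $O(|g|M^{3/2}/\gamma)$ of its initial value for all
times. No control of the auxiliary subsystem does better, apart from a
constant factor. The sequence is built from an exact photon parity gate. We
show that the shortest such gate with error $\epsilon$ lasts
$[2\pi\sqrt M+\Theta(\min\{\sqrt M,\sqrt{\ln(1/\epsilon)}\})+O(1)]/\gamma$.
\end{abstract}

\maketitle

The exchange of single quanta between an oscillator and a two-level system is
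now routine with Rydberg atoms, trapped ions and superconducting circuits
\cite{raimond,leibfried,blais}. In these platforms the oscillator is
increasingly the carrier of the information, which is stored in states of
several quanta. A residual coupling between two oscillators then changes the
stored state and its entanglement.

Such a coupling can be averaged out by bang-bang control \cite{viola}, in
particular by parity kicks \cite{vitali}. Pulses of finite duration are
handled by Eulerian decoupling \cite{euler,hillier} and by concatenated
corrected gates \cite{klv}, and efficient high-order sequences are known
\cite{kim}. The error bounds of these methods grow with the storage time.
Bounds valid for all times exist for certain conserved quantities \cite{kam},
but they do not freeze the whole state.

Rossi \cite{rossi} showed that resonant atoms crossing one of two coupled
cavities, $A$ and $B$, preserve every state of one photon. The kicks are taken
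to be instantaneous, and the concurrence becomes constant in the limit of
infinitely many kicks. The restriction to one photon comes from the
$\sqrt n$ dependence of the Rabi frequency. For several quanta, dispersive
pulses \cite{ohira} and modulation of an ion trap \cite{nishi} have been
proposed. Number-dependent gates can also be composed from Jaynes-Cummings
pulses \cite{fong,majumdar,huang}, although to our knowledge no such
construction has been proved to have optimal duration. Closest to our work,
Ryan \emph{et al.} \cite{ryan} derived a speed limit of order $\sqrt M/\gamma$
for mapping the parity of up to $M$ quanta onto an atom. They found exact
sequences numerically for $M\le5$. They also observed that the
phase-preserving sequences are slower than their limit, and left a tighter
bound open.

Here we remove both the restriction to one photon and the assumption of
instantaneous kicks, and we obtain two optimal results. Let $C(t)$ be the
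concurrence between cavity $A$ and everything else. Let $\mathcal D$ be the
infimum, over protocols in which an auxiliary subsystem is coupled to $B$ with
strength at most $\gamma$, of the supremum of $|C(t)-C(0)|$ over all $t\geq0$
and all pure states of at most $M$ photons. The main result is
\begin{equation}
\min\Big\{\frac{\mu}{6},\frac1{200}\Big\}\le\mathcal D\le\min\{6000\mu,\sqrt2\},
\qquad \mu=\frac{|g|M^{3/2}}{\gamma}.\label{main}
\end{equation}
The upper bound needs one atom and no knowledge of $g$. For $\mu$ below an
absolute threshold, the same protocol returns the state itself, infinitely
often, with any accuracy fixed in advance. The lower bound holds for arbitrary
atomic drives and ancillas.

The second result concerns the infimum $\tau(M,\epsilon)$ of the durations of
Jaynes-Cummings pulses that implement the parity on up to $M$ quanta with
error at most $\epsilon$. There are absolute constants $c_1,c_2>0$ such that,
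for all $M\ge1$ and $0\le\epsilon\le1/2$,
\begin{equation}
2\pi\sqrt M+c_1\zeta-c_2\le\gamma\,\tau(M,\epsilon)\le2\pi\sqrt M+c_2\zeta,
\qquad \zeta=\min\big\{\sqrt M,\sqrt{\ln(1/\epsilon)}\big\}.\label{time}
\end{equation}
The case $\epsilon=0$, where $\zeta=\sqrt M$, is included.

We begin with the control scheme in general form. Set $\hbar=1$ and consider
$H(t)=H_0+H_c(t)$ on a finite-dimensional space. A \emph{schedule} $S$ is a
piecewise constant choice of $H_c(t)$ on an interval $[0,T]$. We assume that
$H_c$ can be switched off and reversed in sign. Let $U_S(t)$ be the
propagator, and $V_S(t)$ the propagator for $H_0=0$. The argument is omitted
when $t=T$. The final and running errors, in operator norm, are
\begin{equation}
e(S)=\|U_S-V_S\|,\qquad r(S)=\max_t\|U_S(t)-V_S(t)\|.
\end{equation}
Two propagators differ by at most the time integral of the norm of the
difference of their Hamiltonians, so $r(S)\le\|H_0\|T$. When $S$ is followed
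by $S'$, unitarity gives
\begin{equation}
e(SS')\le e(S)+e(S'),\qquad r(SS')\le\max\{r(S),\,e(S)+r(S')\}.\label{sub}
\end{equation}

Suppose that a unitary $\Pi$ with $\Pi^2=1$ anticommutes with $H_0$ and
commutes with every allowed $H_c$. Call a schedule $K$ a \emph{kick} if
$V_K=\Pi$. Suppose that there is a kick $K_0$, of duration $\tau$, and a
number $\eta$ with
\begin{equation}
\|H_0\|\tau\le\eta\le\frac1{264},\qquad \|[H_0,H_c(t)]\|\tau^2\le16\eta.\label{hyp}
\end{equation}
We shall construct, for each integer $m\ge0$, an infinite schedule that depends
only on $K_0$ and $m$ and satisfies
\begin{equation}
\|U(t)-V(t)\|\le15\eta\quad\text{for all }t\ge0,\qquad
\|U(t_k)-1\|\le2^{2-m}\eta,\label{eternal}
\end{equation}
where $t_k\to\infty$ is a sequence of times independent of $H_0$. The idea is
to let an imperfect kick undo the action of $H_0$ during a better one.

The \emph{mirror} $\bar K$ of a kick $K$ is the schedule $-H_c(T-t)$.
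Differentiation shows that
\begin{equation}
U_{\bar K}(t)=\Pi\,U_K(T-t)\,U_K^{-1}\,\Pi ,
\end{equation}
and the same identity holds for $V$. Thus $\bar K$ is a kick, with
$e(\bar K)=e(K)$ and $r(\bar K)\le r(K)+e(K)$. Let $e(K)\le\delta$, and put
$X=\Pi U_K$ and $Y=U_K\Pi$. Both are within $\delta$ of the identity, and
$U_{\bar K}^2U_K^2=Y^{-1}X^{-1}YX$. Therefore
\begin{equation}
\|U_{\bar K}^2U_K^2-1\|=\|[Y-1,X-1]\|\le2\delta^2.\label{loop}
\end{equation}
Self-correcting products of this kind are familiar from refocusing and
inverse-free compilation \cite{sardharwalla,bouland}. The additional task here
is to control the error at every intermediate time.

Let $R$ be the schedule consisting of $K$, a pause of duration $s$, and then
$K,\bar K,\bar K$. We have $V_R=1$ and
$U_R=(U_{\bar K}^2U_K^2)\,U_K^{-1}e^{-iH_0s}U_K$. Since $\Pi H_0\Pi=-H_0$, we
also have $\|U_K^{-1}H_0U_K+H_0\|\le2\delta\|H_0\|$. Hence $R$ runs the free
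evolution backwards:
\begin{equation}
\|U_R-e^{iH_0s}\|\le2\delta^2+2\delta\|H_0\|s.\label{rewind}
\end{equation}
Now cut $K_0$ into $N$ slices of duration $s=\tau/N$. For a slice $S$, the
operator $e^{iH_0t}U_S(t)$ is generated by $e^{iH_0t}H_c(t)e^{-iH_0t}$, which
differs from $H_c(t)$ by at most $t\|[H_0,H_c(t)]\|$. By (\ref{hyp}),
\begin{equation}
\|e^{iH_0s}U_S-V_S\|\le8\eta/N^2.\label{slice}
\end{equation}
Insert $R$ after every slice. The resulting schedule $K'$ is a kick, and
(\ref{sub}), (\ref{rewind}) and (\ref{slice}) give
\begin{equation}
e(K')\le\frac{8\eta}{N}+2N\delta^2+2\eta\delta.\label{rec}
\end{equation}

Define $K_{j+1}$ as the kick $K'$ obtained from $K=K_j$ with
$N=32\cdot2^j$, and let $\delta_j=2^{-j}\eta$. We have
$e(K_0)\le r(K_0)\le\eta$. If $e(K_j)\le\delta_j$, then (\ref{rec}) yields
\begin{equation}
e(K_{j+1})\le\Big(\frac14+66\eta\Big)\delta_j\le\delta_{j+1}.
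\end{equation}
So $e(K_j)\le\delta_j$ for all $j$. At any instant of $K_{j+1}$, the completed
pairs of a slice and an $R$ contribute at most $\delta_{j+1}$ to the error. In
the current pair, the slice and the pause contribute at most
$2\eta/N=\delta_j/16$, the completed kicks at most $3\delta_j$, and the kick
in progress at most $r(K_j)+\delta_j$. Consequently
\begin{equation}
r(K_{j+1})\le r(K_j)+5\delta_j,\qquad\text{so that}\qquad r(K_j)\le11\eta
\quad\text{for all }j.
\end{equation}
The required infinite schedule is
\begin{equation}
K_m,\,K_m,\,K_{m+1},\,K_{m+1},\,K_{m+2},\,K_{m+2},\,\ldots\label{schedule}
\end{equation}
The final errors of all its kicks sum to at most $4\delta_m$, and $V=1$ at the
end $t_k$ of each pair of equal kicks. Together with (\ref{sub}), this proves
(\ref{eternal}).

We now apply the scheme to two cavities of equal frequency, with annihilation
operators $a$ and $b$. An atom with levels $\downarrow,\uparrow$, prepared in
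$\downarrow$, is resonant with $B$. In the rotating frame,
\begin{equation}
H_0=g(a^\dagger b+b^\dagger a),\qquad
H_c(t)=\lambda(t)\,b^\dagger\sigma_-+\lambda^*(t)\,b\,\sigma_+,\qquad
|\lambda(t)|\le\gamma.\label{model}
\end{equation}
Our schedules use only $|\lambda|=\gamma$ and $\lambda=0$. The phase of
$\lambda$ is the phase of a sideband drive, or the accumulated Stark phase of
the atom. The hopping acts throughout the pulses.

We work in the invariant subspace
$a^\dagger a+b^\dagger b+\sigma_+\sigma_-\le M$ and take
$\Pi=(-1)^{b^\dagger b+\sigma_+\sigma_-}$, which has the required commutation
properties. Since
$[H_0,H_c]=g(\lambda a^\dagger\sigma_--\lambda^*a\sigma_+)$, on this subspace
\begin{equation}
\|H_0\|=|g|M,\qquad \|[H_0,H_c]\|\le|g|\gamma\sqrt M.\label{norms}
\end{equation}

It remains to find $K_0$. The control leaves $|0,\downarrow\rangle$ unchanged
and preserves each block $\{|n,\downarrow\rangle,|n-1,\uparrow\rangle\}$ of
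$B$ and the atom. On this block its propagator is $v(\sqrt n)$, where
$v(x)\in SU(2)$ is generated by
$x(\lambda|{\downarrow}\rangle\langle{\uparrow}|+\mathrm{h.c.})$. A kick must
satisfy $v(\sqrt n)=(-1)^n$ for $n\le M$. The single pulse of
Ref.~\cite{rossi} does this only for $M=1$. For general $M$ we combine two
published theorems.

The first is the basic theorem of quantum signal processing \cite{lyc}, in the
form of Theorems 3 and 5 of Ref.~\cite{gslw}. Let $p_1$ be a real even
polynomial of degree at most $2d$, and $p_2$ a real odd polynomial of degree
at most $2d-1$, with $p_1(y)^2+(1-y^2)p_2(y)^2\le1$ on $[-1,1]$. Then there
are phases $\phi_k$ such that the matrix
$e^{i\phi_0\sigma_z}\prod_{k=1}^{2d}(e^{i\theta\sigma_x}e^{i\phi_k\sigma_z})$,
expanded in $1,i\sigma_x,i\sigma_y,i\sigma_z$, has first two components
$p_1(\cos\theta)$ and $p_2(\cos\theta)\sin\theta$.

To use it, consider a trigonometric polynomial
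\begin{equation}
q(x)=\sum_{|k|\le d}q_k\,e^{2\pi ikx/P},\qquad q_k\in\mathbb R,\qquad |q(x)|\le1.\label{trig}
\end{equation}
With $\theta=\pi x/P$, its real and imaginary parts have the form just
described. Move all the $\sigma_z$ rotations to the right of the product. Each
factor $e^{i\theta\sigma_x}$ then becomes a resonant pulse of duration
$\pi/(\gamma P)$ with some phase. We obtain a schedule of duration
$2\pi d/(\gamma P)$ and a constant $Z\in SU(2)$ such that
\begin{equation}
v(x)Z=\mathrm{Re}\,q(x)+i\,\mathrm{Im}\,q(x)\,\sigma_x+i(\cdots)\sigma_y+i(\cdots)\sigma_z.\label{qsp}
\end{equation}
For $Q\in SU(2)$ one has $\|Q\mp1\|^2=2\mp\mathrm{Tr}\,Q$. Since $v(0)=1$, it
follows that $\|Z-1\|^2=2-2q(0)$.

The second theorem comes from super-resolution \cite{candes}. It is
Proposition 2.3 of Ref.~\cite{granda}. Let $d\ge10^3$, and take points on a
circle of length $P$ that are separated by at least $1.26P/d$. Then any
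unimodular values at these points are interpolated by a trigonometric
polynomial of degree at most $d$, with complex coefficients, whose modulus
nowhere exceeds $1$.

We use the points $\pm\sqrt n$, $0\le n\le M$, whose smallest gap is
$\Delta=\sqrt M-\sqrt{M-1}$. Take $d=\max\{10^3,7M\}$ and $P=d\Delta/1.26$.
Then $P\ge2\sqrt M+\Delta$, so the separation condition holds on the circle.
Given angles $\theta_n$ with $\theta_0=0$, let $\tilde q$ interpolate the
values $e^{\pm i\theta_n}$ at $\pm\sqrt n$. The polynomial
$q(x)=[\tilde q(x)+\tilde q(-x)^*]/2$ takes the same values there and
satisfies (\ref{trig}). Since $q(0)=1$, we have $Z=1$. Since $|q(\sqrt n)|=1$,
the last two components in (\ref{qsp}) vanish at $x=\sqrt n$. Thus
\begin{equation}
v(\sqrt n)=e^{i\theta_n\sigma_x}\quad(n\le M)\qquad\text{in time}\qquad
\tau_M=\frac{2.52\pi}{\gamma}\big(\sqrt M+\sqrt{M-1}\big)<\frac{16\sqrt M}{\gamma}.\label{exact}
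\end{equation}
The choice $\theta_n=\pi n$ gives the exact kick $K_0$. We note in passing
that shifting the phase of $\lambda$ by $\pi/2$ gives rotations about the $y$
axis. By Euler's decomposition, arbitrary independent $SU(2)$ operations on the
$M$ blocks, and hence all number-dependent phase gates, are obtained exactly in
time $3\tau_M$.

Put $\eta=|g|M\tau_M\le16\mu$. By (\ref{norms}) and (\ref{exact}), the
conditions (\ref{hyp}) hold whenever $\eta\le1/264$. The schedule
(\ref{schedule}) then protects every state of at most $M$ photons, including
mixed states and states entangled with other systems.

For a pure state $\psi$ of the cavities and the auxiliary subsystem, we measure
entanglement by the concurrence of Ref.~\cite{rungta},
\begin{equation}
C=\sqrt{2(1-\mathrm{Tr}\rho_A^2)}=2\|P_-(\psi\otimes\psi)\|\le\sqrt2,\label{conc}
\end{equation}
where $P_-$ projects onto the antisymmetric subspace of two copies of $A$. The
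atom is counted with $B$ because it temporarily holds part of the state of $B$
during a kick. When the atom is back in $\downarrow$, $C$ is the concurrence
between the two cavities. By (\ref{conc}), $C$ changes by at most
$4\|\psi-\psi'\|$ between two states. It is unchanged by $V(t)$, which does not
act on $A$. Therefore
\begin{equation}
|C(t)-C(0)|\le60\eta\le960\mu\qquad\text{for all }t\ge0.
\end{equation}
If instead $\eta>1/264$, then $6000\mu>\sqrt2$. This proves the upper bound in
(\ref{main}).

The kicks $K_j$ become long quickly, and for moderate storage times a simpler
sequence suffices. By (\ref{sub}) and (\ref{loop}), periodic repetition of
$K_0,K_0,\bar K_0,\bar K_0$ gives
$\|U(t)-V(t)\|\le4\eta+\eta^2t/(2\tau_M)$ for every $\eta$. This has the
optimal order up to $t\sim\tau_M/\eta$.

We next prove the lower bound in (\ref{main}). It shows that a constant
concurrence cannot be approached at fixed $\gamma$. Allow any control
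\begin{equation}
H_c(t)=b^\dagger\Gamma(t)+b\,\Gamma^\dagger(t)+H_{\rm aux}(t),\qquad\|\Gamma(t)\|\le\gamma,
\end{equation}
where $\Gamma$ and $H_{\rm aux}$ are piecewise constant operators on a
finite-dimensional auxiliary subsystem in a pure initial state $\chi$. There is
no bound on $H_{\rm aux}$. This covers atoms sent one at a time, classical
driving of the atoms, and ancillas. The excitation number need not be
conserved. All vectors below have finite photon number moments of every order.

Let $g\neq0$, $n_a=\lfloor M/2\rfloor$ and $n_b=\lceil M/2\rceil$. Start from
the product state $\psi_0=|n_a\rangle\varphi_0$, where
$\varphi_0=|n_b\rangle\chi$, so that $C(0)=0$. In the interaction picture
defined by $V(t)$ the concurrence is the same, and the Hamiltonian is
$\tilde H(t)=g[a^\dagger b(t)+a\,b^\dagger(t)]$ with $b(t)=V^\dagger bV$. Since
$\dot b=-iV^\dagger\Gamma V$,
\begin{equation}
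\|b(s)-b(s')\|\le\gamma|s-s'|.\label{slow}
\end{equation}

Write $b^\#$ for either $b$ or $b^\dagger$, independently at each occurrence,
and let $y(s)=\sqrt{n_b+2}+\gamma s$. By (\ref{slow}),
$\|b^\#(s)\varphi_0\|\le y(s)$. As $\Gamma$ commutes with $b^\#$, the
derivative of $b^\#(s)b^\#(s)\varphi_0$ has norm at most $2\gamma y(s)$, so
this vector has norm at most $y(s)^2$. Using (\ref{slow}) once more,
$\|b^\#(s)b^\#(s')\varphi_0\|\le y(s)^2$ for $s'\le s$. For
$\gamma s\le\sqrt{n_b}$ we have $y(s)^2\le(1+\sqrt3)^2n_b$. The product of two
ladder operators of $A$ contributes at most $\sqrt2(n_a+1)$. Summing four
terms,
\begin{equation}
\|\tilde H(s)\tilde H(s')\psi_0\|\le43\,\Omega^2,\qquad\Omega=|g|\sqrt{(n_a+1)n_b}.
\end{equation}
Choose $t=\min\{\sqrt{n_b}/\gamma,\,1/(100\Omega)\}$ and put $u=\Omega t$.
Duhamel's formula gives
\begin{equation}
\Big\|\psi(t)-\psi_0+i\int_0^t\tilde H(s)\psi_0\,ds\Big\|\le22u^2.\label{duh}
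\end{equation}

Let $\varphi_1=|n_b-1\rangle\chi$, and let $\psi_{jk}$ be the component of
$\psi(t)$ along $|n_a+j\rangle\varphi_k$, for $j,k\in\{0,1\}$. By
(\ref{slow}), replacing $b(s)$ by $b$ changes the first-order term of
$\psi_{1k}$ by at most $|g|\sqrt{n_a+1}\,\gamma t^2/2\le u/2$. The first-order
term of $\psi_{0k}$ is zero. Since $u\le1/100$, (\ref{duh}) implies
\begin{equation}
|\psi_{00}|\ge0.99,\qquad|\psi_{11}|\ge0.28u,\qquad
|\psi_{01}|\le0.22u,\qquad|\psi_{10}|\le0.01.
\end{equation}
By the Cauchy-Binet formula, $C^2/4$ is the sum of the squared moduli of all
$2\times2$ minors of the coefficient matrix of $\psi(t)$. Hence
\begin{equation}
C(t)\ge2|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|\ge\frac u2
\ge\min\Big\{\frac\mu6,\frac1{200}\Big\},
\end{equation}
where we used $n_b\sqrt{n_a+1}\ge(M/2)^{3/2}\ge M^{3/2}/3$. This completes the
proof of (\ref{main}).

We turn to (\ref{time}). Here $g=0$, the control is that of (\ref{model}), and
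the error is $\max_{n\le M}\|v(\sqrt n)-(-1)^n\|$. When $\zeta=\sqrt M$, the
upper bound follows from (\ref{exact}). Otherwise we use the chirp
$e^{i\pi x^2}$, which equals $(-1)^n$ at $x=\sqrt n$. Put
$\delta=\epsilon^2/16$, define $\nu>0$ by $e^{-\pi\nu^2/2}=\delta$, and let
$x_0=\sqrt M+\nu$ and $P=2x_0$. Consider
\begin{equation}
f(x)=e^{i\pi x^2}W(x),\qquad W(x)=\int_{-x_0}^{x_0}e^{-\pi(x-y)^2}dy,\qquad
f_P(x)=\sum_{j\in\mathbb Z}f(x+jP).
\end{equation}
Since $\sum_jW(x+jP)=1$, we have $|f_P|\le1$. For $|x|\le\sqrt M$, the bound
$\mathrm{erfc}\,z\le e^{-z^2}$ gives
$|f_P(x)-e^{i\pi x^2}|\le2[1-W(x)]\le2\delta^2$. The Fourier transform
$\hat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$ is a Gaussian integral, and for
$|\xi|\ge x_0$ it obeys
\begin{equation}
|\hat f(\xi)|\le2^{-1/4}\int_{-x_0}^{x_0}e^{-\pi(\xi-y)^2/2}dy
\le2^{-3/4}e^{-\pi(|\xi|-x_0)^2/2}.
\end{equation}
The Fourier coefficients of $f_P$ are $\hat f(k/P)/P$. Truncate the series at
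$d=\lceil P(x_0+\nu)\rceil$. Comparison with an integral bounds the discarded
part by $2^{-1/4}\delta$.

Let $q$ be the real part of the truncated series, divided by $1+\delta$. It is
even and satisfies (\ref{trig}), and
$(-1)^nq(\sqrt n)\ge(1-2\delta^2-\delta)/(1+\delta)=1-2\delta$ for
$0\le n\le M$. By (\ref{qsp}), both $\|v(\sqrt n)Z-(-1)^n\|$ and $\|Z-1\|$ are
at most $2\sqrt\delta=\epsilon/2$. The error is thus at most $\epsilon$, and
\begin{equation}
\gamma\,\tau(M,\epsilon)\le\frac{2\pi d}{P}\le2\pi\sqrt M+8\sqrt{\pi\ln(4/\epsilon)}+\pi.
\end{equation}
This proves the upper bound in (\ref{time}). Its leading term is the
Jaynes-Cummings revival time for $M$ photons \cite{eberly}.

For the lower bound, take any pulse of duration $\sigma/\gamma$ and error at
most $\epsilon\le1/2$. The function $F(x)=\frac12\mathrm{Tr}\,v(x)$ is entire
and even, with $|F(x)|\le e^{\sigma|\mathrm{Im}\,x|}$. For real $x$, the point
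$v(x)$ moves on the unit sphere $SU(2)$ with speed at most $\sigma$, so
$|F'|\le\sigma\sqrt{1-F^2}$. Bounds of this Bernstein type underlie the speed
limits of Refs.~\cite{ryan,yang}. To go further we use many photon numbers at
once. The function $G(w)=F(\sqrt w)$ is entire, and for $\mathrm{Re}\,w>0$ and
$1\le n\le M$,
\begin{equation}
|G(w)|\le\exp\frac{\sigma|\mathrm{Im}\,w|}{2\sqrt{\mathrm{Re}\,w}},\qquad
|G(n)-(-1)^n|\le\frac{\epsilon^2}2,\qquad
|G'(n)|\le\frac{\sigma\epsilon}{2\sqrt n}.\label{G}
\end{equation}
We shall integrate over rectangles whose vertical sides lie at half-integers
and whose horizontal sides have $|\mathrm{Im}\,w|\ge1$. On such a contour,
$|\sin\pi w|\ge e^{\pi|\mathrm{Im}\,w|}/3$.

The first step is to show that
\begin{equation}
\sigma\ge2\pi(\sqrt M-12).\label{step1}
\end{equation}
This is trivial for $M\le144$. For $M>144$, suppose that
$\sigma^2\le4\pi^2(M-12\sqrt M)$, and put $w_0=M-4\sqrt M$. Take the rectangle
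with $|\mathrm{Im}\,w|\le\sqrt M$, right side at $M+1/2$, and left side at the
first half-integer not below $M-8\sqrt M$. Summing over the enclosed integers,
\begin{equation}
\sum_n(-1)^nG(n)e^{-(n-w_0)^2/M}=\frac1{2i}\oint\frac{G(w)\,e^{-(w-w_0)^2/M}}{\sin\pi w}\,dw.
\end{equation}
On the left, $(-1)^nG(n)\ge7/8$, and at least $\sqrt M$ integers lie within
$\sqrt M$ of $w_0$. So the sum exceeds $0.3\sqrt M$. On the contour, (\ref{G})
gives $|G(w)/\sin\pi w|\le3e^{-2\pi|\mathrm{Im}\,w|/\sqrt M}$, and the vertical
sides are at least $3\sqrt M$ from $w_0$. So the right side is at most
$3e(\sqrt\pi e^{-2\pi}+2e^{-9})\sqrt M<0.1\sqrt M$ in modulus. This
contradiction gives $\sigma^2>4\pi^2(M-12\sqrt M)$, which implies
(\ref{step1}).

The second step supplies the term $c_1\zeta$. Let $\kappa\ge16$ be an absolute
constant, to be fixed below, and let $12\le\Lambda\le M/\kappa^2$. Put
$L=\sqrt{\Lambda M}$ and $\beta=L/M$, so that $\beta\le1/\kappa$ and
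$\beta L=\Lambda$. We claim that, for an absolute constant $k_2$,
\begin{equation}
\sigma^2\le4\pi^2(M+L/8)\quad\Longrightarrow\quad\epsilon>e^{-k_2\Lambda}.\label{step2}
\end{equation}
Assume the inequality on the left. We estimate $D(w)=G(w)-\cos\pi w$ on the
interval $I=[M-2L/3,\,M-L/3]$, first from below and then from above. Since
$(1+\beta/8)/(1-\beta)\le(1+\beta)^2$, (\ref{G}) gives
\begin{equation}
|D(w)|\le2e^{\pi(1+\beta)|\mathrm{Im}\,w|}\qquad(\mathrm{Re}\,w\ge M-L).\label{D}
\end{equation}

On the half-disc $|w-M|\le L$, $\mathrm{Im}\,w\ge0$, the function
$E(w)=D(w)e^{i\pi w}$ is therefore bounded by $2e^{\pi\Lambda}$. At the
interior point $w_*=M+(1+i)L/2$, (\ref{G}) and the inequality
$1-\sqrt{(1+\beta/8)/(1+\beta/2)}\ge\beta/6$ give
$|G(w_*)e^{i\pi w_*}|\le e^{-\pi\Lambda/12}\le e^{-\pi}$. At the same point,
$|e^{i\pi w_*}\cos\pi w_*|\ge(1-e^{-\pi L})/2$. Hence $|E(w_*)|\ge1/4$.

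Let $h$ be the harmonic measure of $I$ in the half-disc, seen from $w_*$. By
scaling, $h\in(0,1)$ is an absolute constant. Subharmonicity of $\ln|E|$ (the
two-constants theorem \cite{ransford}) gives
$1/4\le(\max_I|D|)^h(2e^{\pi\Lambda})^{1-h}$. Thus
\begin{equation}
\max_I|D|\ge e^{-k_1\Lambda},\qquad k_1=4/h.\label{below}
\end{equation}

For the estimate from above, fix $\kappa=16(k_1+1)$ and put
$\ell=\kappa\Lambda\le L$. Let $w_0\in I$ be a non-integer, and let
$\Phi(w)=D(w)e^{-(w-w_0)^2/\ell}$. Take the rectangle with
$|\mathrm{Im}\,w|\le\ell/4$ whose vertical sides lie at half-integers, on
either side of $w_0$ and at distances between $\ell/4$ and $\ell/3$ from it. It
is contained in the strip $M-L\le\mathrm{Re}\,w\le M$. The residue theorem
gives
\begin{equation}
\frac{D(w_0)}{\sin^2\pi w_0}+\frac1{\pi^2}\sum_n\Big[\frac{\Phi'(n)}{n-w_0}-\frac{\Phi(n)}{(n-w_0)^2}\Big]
=\frac1{2\pi i}\oint\frac{\Phi(w)\,dw}{(w-w_0)\sin^2\pi w}.\label{res}
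\end{equation}
On the contour, (\ref{D}) implies
\begin{equation}
\Big|\frac{\Phi(w)}{\sin^2\pi w}\Big|\le
18\exp\Big[-2|\mathrm{Im}\,w|-\frac{(\mathrm{Re}\,w-w_0)^2}{\ell}\Big]\le18e^{-\ell/16}.
\end{equation}
The perimeter is at most $7\ell/3$ and $|w-w_0|\ge\ell/4$, so the right side of
(\ref{res}) is at most $27e^{-\ell/16}$ in modulus. Fewer than $\ell$ integers
are enclosed, and at each of them (\ref{G}) gives
$|\Phi(n)|+|\Phi'(n)|\le5\epsilon$. Multiply (\ref{res}) by $\sin^2\pi w_0$ and
use $|\sin\pi w_0|\le\min\{1,\pi|n-w_0|\}$. By continuity in $w_0$,
\begin{equation}
\max_I|D|\le27e^{-(k_1+1)\Lambda}+5\kappa\Lambda\epsilon.
\end{equation}
Since $\Lambda\ge12$, comparison with (\ref{below}) gives
$\epsilon\ge e^{-k_1\Lambda}/(10\kappa\Lambda)$. This proves (\ref{step2}) with
$k_2=k_1+\kappa$.

Finally, choose $\Lambda=\min\{M/\kappa^2,\,\ln(1/\epsilon)/k_2\}$, so that
$\sqrt\Lambda$ is at least a constant multiple of $\zeta$. If $\Lambda\ge12$,
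then (\ref{step2}) forces
$\sigma>2\pi\sqrt{M+L/8}\ge2\pi\sqrt M+\pi\sqrt\Lambda/10$. If $\Lambda<12$,
then $\zeta$ is bounded and (\ref{step1}) suffices. This completes the proof of
(\ref{time}).

These bounds also explain the gap observed in Ref.~\cite{ryan}, for couplings
proportional to $\sqrt n$. In our units the speed limit of that work is
$T_{\min}=\pi/(2\gamma\Delta)\simeq\pi\sqrt M/\gamma$. A phase-preserving
mapping has $v(\sqrt n)=1$ for even $n$ and $-i\sigma_x$ for odd $n$, so
applying it twice gives an exact kick. By (\ref{time}), for large $M$ its
duration exceeds $T_{\min}$ by a fixed factor greater than one. Conversely,
(\ref{exact}) produces such a mapping in time $5.04\,T_{\min}$ for every $M$.

In summary, one resonant atom of finite coupling strength keeps the
entanglement of any state of at most $M$ photons within $O(|g|M^{3/2}/\gamma)$
of its initial value for all times, and this order is optimal. The parity kick
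behind the scheme takes a time $2\pi\sqrt M/\gamma$ to leading order when
$\ln(1/\epsilon)=o(M)$, and a constant factor longer when it is exact. That
factor remains undetermined, and the other numerical constants have not been
optimized. As in Ref.~\cite{rossi}, the cavities are lossless and have equal
frequencies, and $g$ is constant. We have also assumed ideal switching of
$\lambda$. In an experiment, departures from these assumptions would set the
storage time.

\end{document}
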